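# Sharp stability of the logarithmic Hardy–Littlewood–Sobolev inequality for Liouville systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** At critical masses, the free energy of a Liouville system has a family of minimizers with no explicit formula. We prove that the excess energy of any density is comparable, from above and from below, to its relative entropy with respect to the nearest minimizer. The result holds in every dimension and for any number of components, and the nonnegative coupling matrix may be indefinite or singular. It implies a quadratic stability estimate in $L^1$ and orbital stability for the critical multi-species Keller–Segel system.

## 1. Introduction

The object of this article is the free energy of $n$ species that attract each other logarithmically in $\mathbb R^d$, $d\ge1$:

$$F(\rho)=\sum_{i\in I}\int\rho_i\log\rho_i+\sum_{i,j\in I}a_{ij}\iint\rho_i(x)\log|x-y|\,\rho_j(y)\,dx\,dy,\qquad I=\{1,\dots,n\}.\tag{1.1}$$

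Given masses $\beta=(\beta_1,\dots,\beta_n)$, we consider $F$ on the set $\mathcal A$ of all $\rho=(\rho_1,\dots,\rho_n)$ with $\rho_i\ge0$, $\int\rho_i=\beta_i$ and

$$S(\rho):=\sum_i\int\rho_i\big(\log(1+\rho_i)+\log(1+|x|)\big)<\infty .$$

If $U$ is a minimizer, then $u_i=\log U_i$ solves the Liouville system

$$u_i(x)=c_i-2\sum_ja_{ij}\int\log|x-y|\,e^{u_j(y)}dy,\qquad i\in I.\tag{1.2}$$

In the plane this reads $\Delta u_i+4\pi\sum_ja_{ij}e^{u_j}=0$. Such systems appear in conformal geometry and plasma physics [CK]. In biology they describe the equilibria of several chemotactic populations [W, KW].

Write $\rho^{y,\lambda}(x)=\lambda^d\rho(\lambda(x-y))$ for the *rescalings* of $\rho$. Then $F(\rho^{y,\lambda})=F(\rho)+\Lambda(\beta)\log\lambda$, where

$$\Lambda(\sigma)=d\sum_i\sigma_i-\sum_{i,j}a_{ij}\sigma_i\sigma_j .$$

For $J\subset I$, let $\beta^J$ agree with $\beta$ on $J$ and vanish elsewhere. We make two assumptions:

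- **(H1)** $A=(a_{ij})$ is symmetric, $a_{ij}\ge0$, and $\beta_i>0$.
- **(H2)** $\Lambda(\beta)=0$, and $\Lambda(\beta^J)>0$ whenever $\emptyset\ne J\subsetneq I$.

For irreducible $A$, (H2) is the existence criterion of Chipot–Shafrir–Wolansky [CSW] and Shafrir–Wolansky [SW1, SW2]. The resulting bound $F\ge F_*:=\inf_{\mathcal A}F>-\infty$ is the logarithmic Hardy–Littlewood–Sobolev inequality for systems. For $d=2$ and invertible $A$, Lin and Zhang [LZ] proved that solutions of (1.2) are determined by their masses up to rescaling and are nondegenerate. Recent extensions to singular weights are given in [CLZ].

Since Brezis–Lieb [BL] and Bianchi–Egnell [BE], a basic question about any sharp inequality is whether its deficit controls the distance to the extremals. For $n=1$ the extremals are explicit [CL, Be]. In the plane, Carlen and Figalli [CF] proved stability under additional a priori bounds, and Carlen [C] obtained a global quadratic estimate in $L^1$. Related results for the dual Onofri inequality are in [Au, GM, CLT]. For $n\ge2$ we know of no stability estimate in any distance.

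Let $\mathcal M$ be the set of minimizers of $F$, and put

$$H(\rho|U)=\sum_i\int\rho_i\log\frac{\rho_i}{U_i},\qquad \mathcal D(\rho)=\inf_{U\in\mathcal M}H(\rho|U).$$

Our main result is the following.

**Theorem 1.1.** *Let $d,n\ge1$ and assume (H1) and (H2). There is $C=C(d,A,\beta)$ such that*

$$C^{-1}\mathcal D(\rho)\le F(\rho)-F_*\le C\,\mathcal D(\rho)\qquad\text{for all }\rho\in\mathcal A .$$

Because the estimate is two-sided, no stronger distance can replace $\mathcal D$. The constant comes from a compactness argument and is not explicit. Pinsker's inequality, $\|\rho_i-U_i\|_1^2\le2\beta_i\int\rho_i\log(\rho_i/U_i)$, gives the first of the following two consequences. The second uses both halves of the theorem.

**Corollary 1.1.** *Assume (H1) and (H2).*

1. *For all $\rho\in\mathcal A$, $\ \inf_{U\in\mathcal M}\sum_i\|\rho_i-U_i\|_1^2\le C\,(F(\rho)-F_*)$.*
2. *If $\rho(t)\in\mathcal A$ and $F(\rho(t))\le F(\rho(0))$, then $\mathcal D(\rho(t))\le C\,\mathcal D(\rho(0))$.*

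For $d=2$, the second statement applies to free energy solutions of the multi-species Keller–Segel system, for all times and for data of any size.

The scalar theory relies on conformal invariance, explicit extremals and duality. In general a system has none of these: its components decay at different rates, and $A$ need not be positive definite. Our substitute is to write a radially decreasing density as a superposition of balls and to use the logarithms of their radii as unknowns. In these variables $F$ is convex and coercive modulo dilations, and its linearization has a positive kernel. The energy lost under rearrangement then controls the nonradial part of a density at every scale.

The parametrization by layers is taken from Delgadino–Yan–Yao [DYY]. They interpolate height functions linearly, in the spirit of McCann [M], whereas we interpolate radii geometrically. The passage from local to global stability follows the scheme of [BE].

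In Section 2 we state the intermediate results and deduce Theorem 1.1 from them. Section 3 treats densities of bounded energy, Section 4 the minimizers, and Section 5 the linearized system.

## 2. Results on minimizers and on densities of bounded energy

From now on (H1) and (H2) are in force, and $c,C$ are positive constants depending only on $d,A,\beta$. We write $|\sigma|=\sum_i\sigma_i$, and we call $i$ and $j$ *neighbors* if $a_{ij}>0$ (possibly $i=j$).

This graph is connected, since otherwise $\Lambda(\beta)=\Lambda(\beta^J)+\Lambda(\beta^{I\setminus J})>0$ for some proper $J$. Moreover,

$$m_i:=2\sum_ja_{ij}\beta_j>d .$$

Indeed, $m_1=2d$ if $n=1$. If $n\ge2$, then $0<\Lambda(\beta^{I\setminus\{i\}})=\beta_i(m_i-d-a_{ii}\beta_i)$. In particular, every index has a neighbor.

With $\langle x\rangle=(1+|x|^2)^{1/2}$, set

$$V_i=\langle x\rangle^{-m_i},\qquad G(x,y)=\log\frac{\langle x\rangle\langle y\rangle}{|x-y|}\ge0,$$

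$$E(f)=\sum_{i,j}a_{ij}\iint G(x,y)f_i(x)f_j(y),\qquad N(f)=\sum_i\int|f_i|\log\Big(e+\frac{|f_i|}{V_i}\Big).$$

On $\mathcal A$ we then have

$$F(\rho)=\sum_i\int\rho_i\log\frac{\rho_i}{V_i}-E(\rho).\tag{2.1}$$

We often use Young's inequality in the form

$$ab\le a\log^+(a/V)+Ve^b,\qquad a,b\ge0,\ V>0.\tag{2.2}$$

Taking $b=\epsilon\log\langle x\rangle$ with $\epsilon$ small shows that $1+N$ and $1+S$ are comparable on $\mathcal A$.

**Lemma 2.1.**

*(a) $\sup_x\int G(x,y)|f_i(y)|\,dy\le C(1+N(f))$.*

*(b) If $N(f^k)$ is bounded, then along a subsequence $f^k\rightharpoonup f$ weakly in $L^1$, with $N(f)<\infty$ and $E(f^k)\to E(f)$.*

By (2.1) and (b), $F$ is weakly lower semicontinuous on subsets of $\mathcal A$ where $S$ is bounded. The first theorem says that, after rescaling, the energy bounds $S$ linearly.

**Theorem 2.1.** *We have $F_*>-\infty$, and every $\rho\in\mathcal A$ has a rescaling $\tilde\rho$ with $S(\tilde\rho)\le C\,(1+F(\rho)-F_*)$.*

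The next two theorems describe the minimizers. The existence statement is known from [CSW, SW1, SW2], and the rest is known for $d=2$ and invertible $A$ from [CSW, LZ]. We need them in general and give full proofs.

**Theorem 2.2.** *$\mathcal M$ consists of the rescalings of a single radial density $U$. The functions $u_i=\log U_i$ are $C^1$, solve (1.2), and satisfy*

$$cV_i\le U_i\le CV_i,\qquad |\nabla u_i|\le C\langle x\rangle^{-1},\qquad u_i'(r)<0\ \text{ for } r>0 .$$

Fix this $U$. By (1.2) and (2.1),

$$F(\rho)-F_*=H(\rho|U)-E(\rho-U),\qquad\rho\in\mathcal A.\tag{2.3}$$

Let $X$ be the Hilbert space of all $z=(z_i)$ with $z_i\in L^2(U_i\,dx)$ and $\int U_iz_i=0$. The bounded functions

$$\partial_1u,\ \dots,\ \partial_du,\qquad Z:=x\cdot\nabla u+d\tag{2.4}$$

belong to $X$. With $Uz=(U_iz_i)$, define

$$Q(z)=\sum_i\int U_iz_i^2-2E(Uz).$$

**Theorem 2.3.** *If $z\in X\setminus\{0\}$ is orthogonal to the functions (2.4), then $Q(z)>0$.*

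### 2.1. Proof of Theorem 1.1

For $g\ge-1$ let

$$\Phi(g)=(1+g)\log(1+g)-g=g^2\int_0^1\frac{1-s}{1+sg}\,ds .$$

If $h^2:=H(\rho|U)>0$, write $\rho_i=U_i(1+hz_i)$, so that $\sum_i\int U_i\Phi(hz_i)=h^2$. The integral formula for $\Phi$ gives

$$\sum_i\int U_i\,\eta^{-2}\Phi(\eta|z_i|)\le1\qquad\text{for every }\eta\ge h.\tag{2.5}$$

In particular, $N(Uz)\le C$ when $h\le1$. For any $h$ we also have $N(\rho)\le C(1+h^2)$ and $h^2\le C+N(\rho)$.

*Upper bound.* If $h\le1$, Lemma 2.1(a) gives $|E(\rho-U)|=h^2|E(Uz)|\le Ch^2$. If $h>1$, it gives $|E(\rho-U)|\le E(\rho+U)\le Ch^2$, because the masses are fixed. So $F(\rho)-F_*\le CH(\rho|U)$ by (2.3). Applying this to all rescalings of $\rho$ proves the upper bound.

*Lower bound.* Suppose that $\delta_k:=F(\rho^k)-F_*<\mathcal D(\rho^k)/k$ for a sequence $\rho^k\in\mathcal A$. Both sides are invariant under rescaling, so by Theorem 2.1 we may assume $S(\rho^k)\le C(1+\delta_k)$. Then

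$$k\delta_k\le H(\rho^k|U)\le C(1+\delta_k).$$

Hence $\delta_k\to0$ and $S(\rho^k)$ is bounded. A subsequence converges weakly to a minimizer, which we may take to be $U$ after one fixed rescaling. By (2.3) and Lemma 2.1(b), $H(\rho^k|U)\to0$.

The function $(y,\lambda)\mapsto H(\rho^k|U^{y,\lambda})$ is $C^1$, by the gradient bound in Theorem 2.2. When $(y,\log\lambda)\to\infty$, we have $\sum_i\|U_i^{y,\lambda}-U_i\|_1\to2|\beta|$. By Pinsker's inequality, the function therefore attains its infimum for large $k$. After rescaling $\rho^k$ once more,

$$h_k^2:=H(\rho^k|U)=\mathcal D(\rho^k)>0,\qquad h_k\to0 .$$

Write $\rho^k=U(1+h_kz^k)$. Differentiating in $y$ and $\lambda$ at the minimum gives $\sum_i\int U_iz_i^kY_i=0$ for each $Y$ in (2.4).

By (2.5) and Lemma 2.1(b), along a subsequence $Uz^k\rightharpoonup Uz$ in $L^1$ and $E(Uz^k)\to E(Uz)$. Dividing (2.3) by $h_k^2$ gives $E(Uz)=1$, so $z\ne0$.

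The left side of (2.5) is convex in $z$, so the limit satisfies (2.5) for every $\eta>0$. Letting $\eta\to0$ gives $\sum_i\int U_iz_i^2\le2$. Thus $z\in X$, it is orthogonal to (2.4), and $Q(z)\le0$. This contradicts Theorem 2.3. $\square$

## 3. The profile of densities of bounded energy

Let $\omega=|B_1|$ and $\chi_t=\mathbf 1_{B_{e^t}}/(\omega e^{dt})$. By the layer cake formula, a radially nonincreasing density $f$ of mass $b$ can be written as

$$f=\int_0^b\chi_{\tau(s)}\,ds,\qquad\tau\text{ nonincreasing}.\tag{3.1}$$

We call $\tau$ its *layer function*. We have $\int\chi_t\log|x|=t-\frac1d$ and $\int\chi_t\,\big|\log|x|-t\big|=\frac1d$. So $\tau\in L^1$ exactly when $\int f\,\big|\log|x|\big|<\infty$.

By scaling, two layers interact through a function of one variable:

$$\iint\chi_t(x)\log|x-y|\,\chi_{t'}(y)=t'+\kappa(t-t').\tag{3.2}$$

**Lemma 3.1.** *The function $\kappa-\max(t,0)$ is bounded, $\kappa'$ is absolutely continuous, $\kappa''>0$ away from $0$, and $\int\kappa''=1$.*

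**Proof.** The value $\kappa(t)$ is the mean over $B_{e^t}$ of the continuous radial function $v=\log|\cdot|*\chi_0$. So $\kappa$ is $C^1$, and it is bounded for $t\le0$. For $0<r<1$, the divergence theorem gives

$$v'(r)=\frac1{2\omega}\int_{\{|y|=1,\ y_1>0\}}y_1\log\frac{1+r^2+2ry_1}{1+r^2-2ry_1}\,dS(y),$$

where $dS$ is counting measure if $d=1$. Since $r/(1+r^2)$ has positive derivative on $(0,1)$, we get $v'>0$ and $v''>0$ there.

Hence $\kappa(t)=\int\chi_0(x)\,v(e^t|x|)\,dx$ has $\kappa''>0$ for $t<0$, and $\kappa'(-\infty)=0$. The remaining claims follow from $\kappa(t)=t+\kappa(-t)$, which is the symmetry of (3.2). $\square$

**Lemma 3.2.** *If $0\le\sigma_i\le\beta_i$ for all $i$, then $\Lambda(\sigma)\ge c_0\min(|\sigma|,|\beta-\sigma|)$ for some constant $c_0>0$.*

**Proof.** Let $J$ be a random set that contains each $i$ independently with probability $\sigma_i/\beta_i$. Then

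$$\Lambda(\sigma)=\mathbb E\,\Lambda(\beta^J)+\sum_ia_{ii}\sigma_i(\beta_i-\sigma_i).$$

Let $\sigma\ne0,\beta$. If $n\ge2$, the first term is positive by (H2). If $n=1$, the second term is positive. Near the two remaining points we use $\partial_i\Lambda(0)=d>0$ and $\partial_i\Lambda(\beta)=d-m_i<0$. $\square$

Let $f^*$ denote the symmetric decreasing rearrangement of $f$. We use Riesz's inequality [LL, Theorems 3.7 and 3.9]: if $f,g\ge0$ are integrable and $w\ge0$ is bounded and radially nonincreasing, then

$$\iint f(x)w(x-y)g(y)\le\iint f^*(x)w(x-y)g^*(y).$$

If $w$ is strictly decreasing, $f,g\ne0$ and equality holds, then $f$ and $g$ are translates of $f^*$ and $g^*$ by the same vector.

If $\rho\in\mathcal A$, then $\rho^*=(\rho_i^*)\in\mathcal A$. Put

$$P_r(\rho)=\sum_{i,j}a_{ij}\iint_{|x-y|\ge r}\rho_i(x)\rho_j(y).$$

Then

$$F(\rho)-F(\rho^*)=\int_0^\infty\big(P_r(\rho)-P_r(\rho^*)\big)\frac{dr}r,\tag{3.3}$$

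and each pair $(i,j)$ makes a nonnegative contribution for each $r$.

**Proof of Theorem 2.1.** *Step one: the spread of $\rho^*$.* Let $\tau_i$ be the layer function of $\rho_i^*$. It is integrable, by Lemma 2.1(a) at $x=0$ and the moment bound. Let $\sigma_i(t)=|\{s:\tau_i(s)<t\}|$, and let $t_0$ be a median of the measure $d|\sigma(t)|$. Set

$$W=\sum_i\int_0^{\beta_i}|\tau_i-t_0|\,ds=\int_{\mathbb R}\min\big(|\sigma(t)|,|\beta-\sigma(t)|\big)\,dt .$$

The integral of $g=|x|^{-d}\exp(-\epsilon\big|\log|x|-t_0\big|)$ does not depend on $t_0$. Jensen's inequality, $\int f\log(f/g)\ge\|f\|_1\log(\|f\|_1/\|g\|_1)$, therefore gives

$$\sum_i\int\rho_i^*\log\rho_i^*\ge-d\sum_i\int\tau_i-\epsilon W-C_\epsilon .$$

Next, $\max(\tau,\tau')=\int(\mathbf 1_{t>0}-\mathbf 1_{\tau<t}\mathbf 1_{\tau'<t})\,dt$. Together with $\Lambda(\beta)=0$, this gives

$$\sum_{i,j}a_{ij}\iint\max\big(\tau_i(s),\tau_j(s')\big)\,ds\,ds'-d\sum_i\int\tau_i=\int_{\mathbb R}\Lambda(\sigma(t))\,dt .$$

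Taking $\epsilon=c_0/2$ and using Lemmas 3.1 and 3.2, we obtain

$$F(\rho)\ge F(\rho^*)\ge\tfrac12c_0W-C .$$

Thus $F_*>-\infty$. With $\Theta:=1+F(\rho)-F_*$, we also get

$$\sum_i\int\rho_i^*\,\big|\log|x|-t_0\big|\le C\Theta.\tag{3.4}$$

*Step two: the scale of $\rho^*$.* Let $\eta_0=\frac12\min_i\beta_i$. As in concentration-compactness [Li], rescale $\rho$ so that

$$\max_y\sum_i\int_{B_1(y)}\rho_i=\sum_i\int_{B_1}\rho_i=|\beta|-\eta_0.\tag{3.5}$$

Each $\rho_i$, and hence each $\rho_i^*$, has at least half of its mass in $B_1$. So (3.4) gives $t_0\le C\Theta$.

We claim that $P_r(\rho)\ge c_1>0$ for $r\le r_0:=1/(3n+1)$. Since $P_r$ is nonincreasing in $r$, it suffices to consider $r=r_0$. Suppose that $P_{r_0}(\rho)\le\eta$ with $\eta$ small.

By averaging against a neighbor of $i$, we find $y_i$ such that $\rho_i$ has mass at most $C\eta$ outside $B_{r_0}(y_i)$. For neighbors $i,j$ we must have $|y_i-y_j|<3r_0$, as otherwise $P_{r_0}(\rho)\ge a_{ij}\beta_i\beta_j/4$. By connectedness, all these balls lie in $B_1(y_1)$. For small $\eta$ this contradicts (3.5), which proves the claim.

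On the other hand,

$$P_r(\rho^*)\le\sum_im_i\int_{|x|\ge r/2}\rho_i^*.\tag{3.6}$$

If $2e^{t_0}<r_0$, restrict (3.3) to $2e^{t_0}<r<r_0$ and use (3.4) and (3.6):

$$\Theta\ge c_1\log\frac{r_0}{2e^{t_0}}-C\Theta .$$

In all cases, then, $|t_0|\le C\Theta$, and so $\sum_i\int\rho_i^*\big|\log|x|\big|\le C\Theta$. Since $\rho_i^*\le\beta_i/(\omega|x|^d)$,

$$\int\rho_i\log(1+\rho_i)=\int\rho_i^*\log(1+\rho_i^*)\le C\Theta .$$

*Step three: the moment of $\rho$.* By (3.3), (3.6) and step two,

$$\int_1^\infty P_r(\rho)\,\frac{dr}r\le C\Theta .$$

Every $i$ has a neighbor with half of its mass in $B_1$, so $P_r(\rho)\ge c\sum_i\int_{|x|\ge r+1}\rho_i$. Integrating in $r$ gives $\sum_i\int\rho_i\log(1+|x|)\le C\Theta$. Hence $S(\rho)\le C\Theta$. $\square$

## 4. The comparison of minimizers

**Proof of Lemma 2.1.** From $\langle x\rangle\le2\langle y\rangle\max(1,|x-y|)$ we get

$$G(x,y)\le\log2+2\log\langle y\rangle+\log^+\frac1{|x-y|}.$$

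Since $m_i>d$, there is $\epsilon>0$ such that

$$\sup_x\int e^{\epsilon G(x,y)}V_i(y)\,dy\le C.\tag{4.1}$$

Part (a) now follows from (2.2).

In (b), the functions $f_i^k/V_i$ are uniformly integrable for the finite measure $V_i\,dx$. So a subsequence converges weakly, and $N(f)<\infty$ by convexity. If $G$ is replaced by the bounded kernel $G\mathbf 1_{G\le L}$, the inner integrals in $E(f^k)$ converge pointwise and boundedly. The double integrals then converge by Egorov's theorem and uniform integrability.

It remains to estimate the region $\{G>L\}$. By (4.1), the set $\{y:G(x,y)>L\}$ has $V_i$-measure at most $Ce^{-\epsilon L}$. Hence

$$\theta_L:=\sup_{k,i,x}\int_{G(x,y)>L}|f_i^k(y)|\,dy\to0\qquad\text{as }L\to\infty .$$

Apply (2.2) with $a=|f_j^k(y)|$, $V=V_j(y)$ and $b=\epsilon G/2$. By the symmetry of $G$,

$$\iint_{G>L}G\,|f_i^k(x)|\,|f_j^k(y)|\le C\,N(f^k)\big(\theta_L+e^{-\epsilon L/2}\big).$$

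This tends to zero uniformly in $k$. For the limit $f$, the corresponding integral tends to zero by (a). $\square$

**Proof of Theorem 2.2.** A minimizer exists by Theorem 2.1 and lower semicontinuity. Let $U$ be any minimizer.

*Step one: the equation.* Define

$$\hat U_i=b_iV_i\exp\Big(2\sum_ja_{ij}\int G(\cdot,y)U_j(y)\,dy\Big),$$

with $b_i$ chosen so that $\int\hat U_i=\beta_i$. By Lemma 2.1(a), $\hat U_i$ is comparable to $V_i$. By (2.1) and the convexity of the entropy,

$$0\le F\big(U+t(\hat U-U)\big)-F(U)\le-tH(U|\hat U)-t^2E(\hat U-U),\qquad0<t<1 .$$

Letting $t\to0$ gives $U=\hat U$. This proves (1.2) and the two-sided bound on $U_i$.

*Step two: the gradient bound.* Given $x_0$, let $R=\langle x_0\rangle/4$ and $\tilde U(x)=R^dU(x_0+Rx)$. Then $\log\tilde U$ solves (1.2) with other constants, and $\tilde U\le C$ on $B_2$.

Split $\tilde U_j$ by a smooth cutoff. The distant part has a logarithmic potential with bounded gradient on $B_1$, and the bounded part has a potential bounded in $C^{1/2}$. Hence $\tilde U$ is bounded in $C^{1/2}(B_1)$.

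Now repeat the splitting inside $B_1$. The logarithmic potential of a compactly supported $C^{1/2}$ function is $C^1$, with the corresponding estimate. (For $d=1$ this is the Hölder estimate for the Hilbert transform.) So $u\in C^1$ and $|\nabla u(x_0)|\le C/R$.

*Step three: symmetry.* Since $F(U)=F(U^*)$, the contribution of each pair of neighbors to (3.3) vanishes for almost every $r$. Integrating against $e^{-r}dr$ gives equality in Riesz's inequality with $w=e^{-|x|}$. By connectedness, all $U_i$ are radially nonincreasing about one point, which we take to be $0$.

For a unit vector $e$, let $\Sigma=\{x\cdot e>0\}$ and let $\bar y$ be the reflection of $y$ in $\partial\Sigma$. Put

$$K(x,y)=\log\frac{|x-\bar y|}{|x-y|}>0,\qquad x,y\in\Sigma .$$

Differentiating (1.2) gives, for $x\in\Sigma$,

$$\partial_eu_i(x)=2\sum_ja_{ij}\int_\Sigma K(x,y)\,\partial_eU_j(y)\,dy<0 .$$

*Step four: uniqueness.* Let $f$ be given by (3.1) with $\tau\in L^1$, and put

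$$\ell(s)=\frac1\omega\int_0^se^{-d\tau(s')}ds' .$$

The function $\log\ell$ is integrable, because $\frac s2e^{-d\tau(s/2)}\le\omega\ell(s)\le se^{-d\tau(s)}$. We have $f(x)=\ell(s(x))$ with $s(x)=|\{\tau>\log|x|\}|$. Also, $\{x:s(x)>s\}$ has measure $1/\ell'(s)$ for almost every $s$. Integrating $f\log f-f=\int_0^{s(x)}\ell'\log\ell$ in $x$ gives

$$\int f\log f=b+\int_0^b\log\ell(s)\,ds.\tag{4.2}$$

By Hölder's inequality, the right side is a convex functional of $\tau$.

Let $\tau$ and $\tilde\tau$ be the layer functions of two minimizers centered at $0$. The density with layer functions $\frac12(\tau_i+\tilde\tau_i)$ lies in $\mathcal A$, since it has a finite $\big|\log|x|\big|$ moment and is bounded by $C|x|^{-d}$. By (4.2), (3.2) and the strict convexity of $\kappa$, its energy is less than $F_*$ unless

$$\tau_i(s)-\tau_j(s')=\tilde\tau_i(s)-\tilde\tau_j(s')$$

for all neighbors $i,j$ and almost all $(s,s')$. By connectedness, $\tau_i-\tilde\tau_i$ is then a constant independent of $i$. So the two minimizers are dilations of each other. $\square$

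## 5. The linearized system

For $z\in X$ put

$$(\mathcal Kz)_i(x)=2\sum_ja_{ij}\int G(x,y)U_jz_j\,dy=\text{const}-2\sum_ja_{ij}\int\log|x-y|\,U_jz_j\,dy .$$

By (4.1), $\mathcal K$ is bounded from $X$ to $L^\infty$, and

$$Q(z)=\sum_i\int U_iz_i\big(z_i-(\mathcal Kz)_i\big).$$

For bounded $z$, (2.3) gives $F(U(1+tz))-F_*=\frac{t^2}2Q(z)+O(t^3)$. By density, $Q\ge0$ on $X$. Consequently,

$$Q(z)=0\quad\Longrightarrow\quad z_i-(\mathcal Kz)_i\text{ is constant for each }i.\tag{5.1}$$

We use a Perron–Frobenius argument, as is customary for nonlocal ground states (see [Le]).

**Lemma 5.1.** *Let $B_j$ be linear operators that map nonnegative nonzero functions to almost everywhere positive ones. Suppose that both $p=(p_i)$ and $(|p_i|)$ solve $p_i=\sum_ja_{ij}B_jp_j$. Then $p=0$, or all $p_i$ are positive almost everywhere, or all are negative almost everywhere.*

**Proof.** The positive and negative parts $p^\pm$ solve the same system. By connectedness, each of them is either zero or positive in every component. They cannot both be positive. $\square$

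**Proof of Theorem 2.3.** Let $z$ be orthogonal to (2.4), with $Q(z)=0$. By (5.1), $z$ is bounded. We show that $z=0$.

*Step one: the odd part.* Fix $e$, with $\Sigma$ and $K$ as in Section 4. The even and odd parts of $z$ under reflection in $\partial\Sigma$ are $Q$-orthogonal. So the odd part $\zeta$ has $Q(\zeta)=0$, and it is orthogonal to $\partial_eu$. By (5.1),

$$\zeta_i=2\sum_ja_{ij}\int_\Sigma K(\cdot,y)\,U_j\zeta_j\,dy\quad\text{in }\Sigma.\tag{5.2}$$

Let $\zeta^\sharp$ be the odd function equal to $(|\zeta_i|)$ in $\Sigma$. There $\zeta^\sharp\le\mathcal K\zeta^\sharp$, so $Q(\zeta^\sharp)\le0$. Hence $Q(\zeta^\sharp)=0$, and $\zeta^\sharp$ also solves (5.2).

By Lemma 5.1, either $\zeta=0$ or all its components have one strict sign in $\Sigma$. The second case is incompatible with orthogonality to $\partial_eu$, which is negative in $\Sigma$. Thus $\zeta=0$ for every $e$, and $z$ is radial.

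*Step two: the radial form of $\mathcal K$.* For a radial function $g$, set

$$\bar g(t)=\int\chi_t\,g,\qquad p_g=-\bar g'.$$

With $t=\log|x|$ we have $g=\bar g-p_g/d$. Let $\mathcal R$ be the class of radial functions with $p_g$ bounded. It contains the bounded radial functions, and its elements are $O(1+|t|)$. Conversely, every bounded function of $t$ equals $p_g$ for some $g\in\mathcal R$, which is unique up to a constant.

Regard $U_j$ as a function of $t$ and put $\mu_j=-\omega e^{dt}\partial_tU_j$. By Theorem 2.2, $\mu_j$ is positive and decays exponentially at both ends, and $U_j=\int\chi_t\,\mu_j(t)\,dt$. For $f,g\in\mathcal R$,

$$d\,e^{dt}fg=(e^{dt}\bar f\bar g)'+\tfrac1de^{dt}p_fp_g .$$

Integration by parts gives

$$\int U_jfg\,dx=\int\bar f\bar g\,\mu_j\,dt+\frac\omega d\int e^{dt}U_j\,p_fp_g\,dt .$$

Assume that $\int U_jf\,dx=\int\bar f\mu_j\,dt=0$. Then the first term on the right is a covariance. It equals $\iint\Gamma_j(t,t')p_f(t')p_g(t)\,dt\,dt'$, where

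$$\Gamma_j(t,t')=\frac1{\beta_j}\int_{-\infty}^{\min(t,t')}\mu_j\int_{\max(t,t')}^\infty\mu_j>0 .$$

Therefore

$$\int U_jfg\,dx=\int(T_jp_f)\,p_g\,dt,\qquad T_jp:=\frac\omega de^{dt}U_j\,p+\int\Gamma_j(\cdot,t')p(t')\,dt'.\tag{5.3}$$

The operator $T_j$ maps $L^\infty$ into $L^1\cap L^\infty$. It sends nonnegative nonzero functions to positive ones.

Take $g=\log|\cdot|*\chi_t$ in (5.3). By (3.2), $p_g(t')=\kappa'(t-t')-1$. Differentiating the result in $t$, we find that for every $f\in X$ with components in $\mathcal R$,

$$p_{(\mathcal Kf)_i}=\sum_ja_{ij}B_jp_{f_j},\qquad B_jp:=2\kappa''*(T_jp).\tag{5.4}$$

By Lemma 3.1, the operators $B_j$ satisfy the hypothesis of Lemma 5.1.

*Step three: the radial part.* Put $p_i=p_{z_i}$. By (5.1) and (5.4), $p_i=\sum_ja_{ij}B_jp_j$. Let $z^\sharp\in X$ be the radial function with $p_{z_i^\sharp}=|p_i|$. Then (5.3) and (5.4) give

$$Q(z^\sharp)=\sum_i\int\big(T_i|p_i|\big)\Big(|p_i|-\sum_ja_{ij}B_j|p_j|\Big)dt\le0 .$$

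Hence $Q(z^\sharp)=0$, and $(|p_i|)$ solves the same system as $p$. By Lemma 5.1, either $p=0$ or all $p_i$ have one strict sign.

Finally, $\bar Z_i=\bar u_i'+d$. Averaging (1.2) over balls and using (3.2), we get

$$p_{Z_i}=-\bar u_i''=2\sum_ja_{ij}\,\kappa''*\mu_j>0 .$$

Since $z$ is orthogonal to $Z$, (5.3) gives $\sum_i\int(T_ip_i)\,p_{Z_i}\,dt=0$. This leaves only $p=0$. So each $z_i$ is constant, and $\int U_iz_i=0$ gives $z=0$. $\square$
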